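\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rat}{Rat}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Rr}{\mathcal R}
\newcommand{\NN}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Higher Rational Duals]{Higher Rational Duals and the Symmetry of Gorenstein Coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iovanov proved that a coalgebra $C$ is quasi-co-Frobenius exactly when it is weakly isomorphic, on one side, to its rational dual $\Rat(C^*)$. We show that this is the degree zero case of a theorem that holds in every degree, with no finiteness assumption on $C$. Suppose that the derived functors $R^i\Rat$ vanish on $C^*$, on both sides, for $i<d$. If $C^{(\NN)}\simeq (R^d\Rat(C^*))^{(\NN)}$ on one side, then the same holds on the other, the left and right derived rational duals coincide and are concentrated in degree $d$, and $\Ext^d_{C^*}(-,C^*)$ is a duality between finite dimensional left and right comodules. Arbitrary product or coproduct powers may be used if one passes to the two-sided rational dual. For every $d\geq1$ we show that the vanishing hypothesis cannot be relaxed by even one degree on one side. For Hopf algebras that hypothesis is itself symmetric, and the theorem applies as soon as the first nonzero space of higher integrals has a nonzero finite dimensional submodule.
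\end{abstract}

\maketitle

\section*{Introduction}

Lin \cite{L} carried the notion of a Frobenius algebra over to coalgebras, and G\'omez Torrecillas and N\u ast\u asescu \cite{GN} did the same for quasi-Frobenius algebras. They call a coalgebra $C$ left quasi-co-Frobenius (QcF) if it embeds in a free left $C^*$-module. The left and right conditions are different, and $C$ is called QcF when both hold. Iovanov found that the two-sided property can nevertheless be tested on one side. By \cite{I1}, $C$ is co-Frobenius if and only if $C\simeq \Rat(C^*)$ on either side. By the main theorem of \cite{I2} (Theorem 1.7 there), $C$ is QcF if and only if $C$ and $\Rat(C^*)$ are weakly isomorphic on either side, meaning that they have isomorphic coproduct or product powers. Later, Haim, Iovanov and Torrecillas \cite{HIT} showed that $C$ is QcF exactly when $C^*$ is left self-injective and contains all simple rational left modules. Shibata and Shimizu \cite{SS} showed that this happens exactly when the Nakayama functors of $C$ are equivalences.

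\vspace{.3cm}

All of these results concern dimension zero. They say nothing when $\Rat(C^*)=0$, as is the case for $C^*=K[[x_1,\dots,x_d]]$ with $d>0$. In this example, however, $C$ reappears as the $d$-th derived functor $R^d\Rat(C^*)$, which is a local cohomology module. This is Gorenstein duality, and its noncommutative form goes back to Artin and Schelter \cite{AS}. The closest earlier work on coalgebras is that of He, Torrecillas, Van Oystaeyen and Zhang \cite{HTVZ}. They identify the local cohomology of $C^*$ with a twist of $C$ when $C^*$ is a noetherian basic Artin--Schelter regular algebra. Van den Bergh \cite{VdB} compares left and right local cohomology for noetherian graded algebras satisfying finiteness conditions on both sides. For related dualities in the differential graded setting, see \cite{DGI,BCL}. Iovanov's theorem, in contrast with \cite{HTVZ,VdB}, needs no chain condition, no bound on a homological dimension and no information on higher Ext groups, and it allows infinitely many simple comodules.

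\vspace{.3cm}

Our main result, Theorem \ref{main}, extends Iovanov's theorem to all degrees and keeps each of these features. Assume that the left and right derived rational duals of $C$ vanish below degree $d$; for $d=0$ this assumes nothing. Then an isomorphism
$$C^{(\NN)}\simeq (R^d\Rat(C^*))^{(\NN)}$$
on one side is equivalent to the same isomorphism on the other side, and to the full Artin--Schelter condition on both sides. It is also equivalent to a weak isomorphism, on one side and with arbitrary index sets, between $C$ and the two-sided rational part of $R^d\Rat(C^*)$. The characterization of co-Frobenius coalgebras in \cite{I1} extends in the same way (Theorem \ref{cat}).

One would like to drop the vanishing assumption on the opposite side. We prove that this is impossible for every $d\geq 1$. There is a coalgebra whose left derived rational dual is $C$, concentrated in degree $d$, whereas its right derived rational dual is concentrated in degree $d-1$ (Proposition \ref{sharp}).

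\vspace{.3cm}

The proof in \cite{I2} rests on the finite dimensionality of the indecomposable injective comodules, which fails in positive dimension. We use instead the canonical map from the shifted two-sided rational dual to $C^*$. An identity between two cap products shows that tensoring with the cone of this map lowers cohomological degree. The cone is also a retract of its own tensor square, and these two facts together force it to annihilate the relevant comodules. From there the argument uses the usual formalism of cellular approximation, as in \cite{DGI}. The device of computing both torsion functors from one bimodule resolution is standard, see \cite{VdB}.

\vspace{.3cm}

In the second section we apply the theorem to a Hopf algebra $H$ and the spaces $\Ext^i_{H^*}(K,H^*)$. We obtain versions in degree $d$ of Sullivan's uniqueness of integrals \cite{Su} and of Radford's theorem on the antipode \cite{R}. These spaces are the coalgebra counterparts of the homological integrals of Lu, Wu and Zhang \cite{LWZ}, which were related to the antipode in \cite{LOWY}. The hypothesis that we use, the existence of a finite dimensional submodule, is modelled on Farrell's criterion for Poincar\'e duality of discrete groups \cite{F}; see also its extension by Margolis \cite[Theorem 12.13]{M}.

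\section{Gorenstein Coalgebras}

Throughout, $C$ is a nonzero coalgebra over a field $K$, with counit $\eps$, and $A=C^*$. Right comodules are identified with rational left $A$-modules, and left comodules with rational right $A$-modules. Thus $C$ is a bimodule, with $ac=c_1a(c_2)$ and $ca=a(c_1)c_2$, and $\eps(ac)=\eps(ca)=a(c)$. Unless stated otherwise, $\Hom$, $\Ext$, $\Tor$ and $\Lt$ are taken over the abstract algebra $A$, and $\otimes$ over $K$. We write $\Hom_\Dd$ for morphisms in a derived category of modules, and $W\in\Dd^{\leq n}$ if the complex $W$ has no cohomology above degree $n$. Every statement has a mirror image, obtained by passing to $C^{cop}$.

We need some standard facts from \cite[Chapter 2]{DNR}. There is a natural isomorphism $\Hom(M,C)\simeq M^*$ for comodules $M$. The injective comodules are the direct summands of the coproducts $C^{(I)}$. They are direct sums of indecomposable summands of $C$, and they are determined by their socles. Each indecomposable injective occurs in $C$ with finite multiplicity. A comodule $Y$ is injective if and only if $\Hom(-,Y)$ is exact on finite dimensional comodules. By an \emph{injective cogenerator} we always mean an injective comodule that contains every simple comodule. A comodule $Y$ is \emph{quasi-finite} if $\Hom(S,Y)$ is finite dimensional for all simple comodules $S$; the same then holds for all finite dimensional comodules.

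As in \cite{I2}, we write $Y\stackrel{\sigma}{\sim}C$ if $Y^{(I)}\simeq C^{(J)}$ for some nonempty sets $I,J$. We write $Y\stackrel{\pi}{\sim}C$ for the same relation with products in the category of comodules. Either relation makes $Y$ an injective cogenerator. Conversely, a quasi-finite injective cogenerator $Y$ satisfies both with $I=J=\NN$. Indeed, the powers in question are injective, and for simple $S$ the functor $\Hom(S,-)$ takes both coproducts to $\End(S)^{(\NN)}$ and both products to $\End(S)^\NN$.

Let $\Rat_l$ and $\Rat_r$ denote the rational part functors on left and on right modules. They are left exact, and the \emph{higher rational duals} of $C$ are the bimodules
$$\Rr^i_l=R^i\Rat_l(A),\qquad \Rr^i_r=R^i\Rat_r(A).$$

\begin{definition}
Let $d\geq0$.\\
(i) $C$ has depth at least $d$ if $\Rr^i_l=\Rr^i_r=0$ for all $i<d$.\\
(ii) $C$ is $d$-Gorenstein if for every simple rational module $S$, left or right, $\Ext^i(S,A)=0$ for $i\neq d$ and $\Ext^d(S,A)$ is a simple rational module.
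\end{definition}

Condition (ii) is the Artin--Schelter condition. We will see that for $d=0$ it describes the QcF coalgebras.

\begin{lemma}\label{theta}
(i) If $\Rr^i_l=0$ for $i<d$, then for all rational left modules $M$ we have $\Ext^i(M,A)=0$ for $i<d$, and there is a natural isomorphism of right modules $\Ext^d(M,A)\simeq\Hom(M,\Rr^d_l)$.\\
(ii) If $C$ has depth at least $d$, then the bimodules $\Rat_r(\Rr^d_l)$ and $\Rat_l(\Rr^d_r)$ are canonically isomorphic. Denote them by $X$. There is a morphism $\theta:X[-d]\to A$ in the derived category of bimodules such that
$$\theta_*:\Hom(M,X)\to\Ext^d(M,A)$$
is injective for every rational module $M$, left or right.
\end{lemma}
\begin{proof}
Let $I$ be an injective resolution of $A$ over $A\otimes A^{op}$. It is also an injective resolution on each side. Being right adjoint to an exact inclusion, $\Rat_l$ takes $I$ to a complex of injective objects in the category of left rational bimodules. This complex is exact below degree $d$. It is therefore the direct sum of a contractible complex and a complex beginning in degree $d$. Applying the left exact functor $\Hom(M,-)$ gives (i), because $\Hom(M,I)=\Hom(M,\Rat_lI)$.

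Applying $\Rat_r$ instead, we find that $I'=\Rat_lI\cap\Rat_rI$ is exact below degree $d$ and has $H^d(I')=\Rat_r(\Rr^d_l)$. By symmetry $H^d(I')=\Rat_l(\Rr_r^d)$ as well. Let $\theta$ be the composite $X[-d]\simeq\tau_{\leq d}I'\to I\simeq A$. Under the isomorphism of (i) or its mirror image, $\theta_*$ is induced by the inclusion of $X$ in $\Rr^d_l$ or $\Rr^d_r$.
\end{proof}

We call $X$ the \emph{two-sided rational dual} in degree $d$. Since a nonzero comodule has a simple subcomodule, part (i) and induction show that $C$ has depth at least $d$ if and only if $\Ext^i(S,A)=0$ for all $i<d$ and all simple rational $S$ on both sides. In particular a $d$-Gorenstein coalgebra has depth at least $d$.

For a right module $N$ and a left module $M$, adjunction gives
\begin{equation}\label{dual}
\Ext^i(N,A)\simeq\Tor_i(N,C)^*,\qquad \Ext^i(M,A)\simeq\Tor_i(C,M)^*,
\end{equation}
compatibly with the remaining actions of $A$. We will use an explicit form of these isomorphisms. Let $t\in\Tor_d(N,M)$, $\beta\in\Ext^d(N,A)$ and $\phi\in\Ext^d(M,A)$. The morphisms $\beta\Lt M$ and $N\Lt\phi$ send $t$ to the cap products
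$$\beta\cap t\in M,\qquad t\cap\phi\in N.$$
On a projective resolution $P$ of $N$, the first is $p\otimes m\mapsto\beta(p)m$, and the second is its mirror image. Both are natural in $M$ and $N$, and the choice of signs will not matter. For $i=d$, the isomorphisms \eqref{dual} send $\beta$ to the functional $\eps(\beta\cap-)$ and $\phi$ to $\eps(-\cap\phi)$.

\emph{From here to the end of the proof of Theorem \ref{main}, $C$ has depth at least $d$.} Put $L=X[-d]$ and complete $\theta$ to a triangle of complexes of bimodules
$$L\xrightarrow{\ \theta\ }A\xrightarrow{\ \eta\ }Q\longrightarrow L[1].$$

\begin{lemma}\label{small}
(i) If $\Rr^d_l$ is quasi-finite, then $X=\Rr^d_l$.\\
(ii) If $W\in\Dd^{\leq d-1}$ is a complex of left modules with rational cohomology, then $\Hom_\Dd(W,A)=\Hom_\Dd(W,Q)=0$.
\end{lemma}
\begin{proof}
(i) Let $x\in\Rr^d_l$ and $M=Ax$. A free resolution of $M$ shows that $\Tor_d(C,M)$ is a rational left module. Its dual $\Hom(M,\Rr^d_l)$ is finite dimensional, and hence is a rational right module. Evaluation at $x$ maps this module onto a right submodule of $\Rr^d_l$ that contains $x$.

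(ii) The targets are bounded below, so truncation reduces the claim to $W=M[-i]$ with $M$ rational and $i<d$. Here $\Ext^i(M,A)=0$. Hence $\Hom_\Dd(M,Q[i])$ is the kernel of $\theta_*:\Ext^{i+1-d}(M,X)\to\Ext^{i+1}(M,A)$. The source is zero for $i<d-1$, and the map is injective for $i=d-1$.
\end{proof}

The next two lemmas transfer information from the left side to the right side.

\begin{lemma}\label{inter}
Let $\beta\in\Ext^d(C_A,A)$ and $t\in\Tor_d(C,X)$, and put $c=t\cap\theta\in C$. If the restriction of $\beta$ to $cA$ is zero, then $\beta\cap t=0$.
\end{lemma}
\begin{proof}
Consider the complex of right modules $W=C\Lt L$. A free resolution of $C_A$ shows that its cohomology is rational. As $X$ is left rational, \eqref{dual} and Lemma \ref{theta} give $W\in\Dd^{\leq0}$. Put $T=H^0(W)=\Tor_d(C,X)$ and let $\pi:W\to T$ be the truncation.

Up to sign, the morphism $C\Lt\theta:W\to C$ is $p\pi$ and the morphism $\beta\Lt L:W\to X$ is $q\pi$, where $p=-\cap\theta$ and $q=\beta\cap-$ are maps of right modules. Since $\Lt$ is a bifunctor, $\beta p\pi=\pm\theta[d]\,q\pi$ as morphisms $W\to A[d]$. The mirror image of Lemma \ref{small}(ii) gives $\Hom_\Dd((\tau_{<0}W)[1],A[d])=0$, so $\pi$ can be cancelled:
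$$\beta p=\pm\theta_*(q)\quad\text{in }\Ext^d(T,A).$$
Since $p(tA)=cA$, the left side restricts to zero on $tA$. The injectivity of $\theta_*$ now gives $q(t)=0$.
\end{proof}

\begin{lemma}\label{onto}
Suppose that the rational left module $X$ is an injective comodule. If $N$ is a simple subquotient of the right module $X$, then $-\cap\theta:\Tor_d(N,X)\to N$ is surjective.
\end{lemma}
\begin{proof}
Embed $N$ in $C_A$, and let $p:T\to C$ be as in the last proof. We first show that $N\subseteq p(T)$. Suppose that $a\in A$ vanishes on $p(T)$, and let $\rho$ be right multiplication by $a$ on $X$. For all $t\in T$,
$$\eps(t\cap\theta_*(\rho))=\eps(p(ta))=\eps(p(t)a)=a(p(t))=0.$$
By \eqref{dual} we get $\theta_*(\rho)=0$, so $Xa=0$. Then $Na=0$, and $a(N)=\eps(Na)=0$. This proves the inclusion.

The map in the statement is right linear and $N$ is simple. Assume for a contradiction that the map is zero. For each map of left modules $u:C\to X$, use \eqref{dual} to define $\beta_u\in\Ext^d(C_A,A)$ by
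$$\eps(\beta_u\cap s)=\eps(u_*s\cap\theta)\qquad\text{for all }s\in\Tor_d(C,C).$$
By our assumption the right side vanishes when $s$ comes from $\Tor_d(N,C)$. Thus $\beta_u$ restricts to zero on $N$.

Since $N$ is a nonzero submodule of $C$, it has an element $c$ with $\eps(c)\neq0$. Write $c=t\cap\theta$ with $t\in T$. Lemma \ref{inter} gives $\beta_u\cap t=0$ for every $u$. The left module $X$ is a summand of some $C^{(I)}$, and $\Tor$ commutes with coproducts. Hence there are finitely many maps of left modules $u_j:C\to X$ and $v_j:X\to C$ with $t=\sum_j u_{j*}v_{j*}t$. We obtain the contradiction
$$\eps(c)=\sum_j\eps(u_{j*}v_{j*}t\cap\theta)=\sum_j\eps(\beta_{u_j}\cap v_{j*}t)=\sum_j\eps v_j(\beta_{u_j}\cap t)=0.\qedhere$$
\end{proof}

Let $\Nn$ be the class of rational right modules all of whose simple subquotients are subquotients of $X_A$. It contains $X$ and is closed under submodules, quotients and coproducts.

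\begin{proposition}\label{key}
Suppose that the rational left module $X$ is an injective comodule. Let $V$ be any right module.\\
(i) $N\Lt\theta:N\Lt L\to N$ is an isomorphism for all $N\in\Nn$.\\
(ii) $\theta$ induces isomorphisms $\Hom_\Dd(N,V\Lt L[i])\simeq\Ext^i(N,V)$ for all $N\in\Nn$ and all integers $i$.\\
(iii) If $\Ext^i(N,V)=0$ for all $N\in\Nn$, then $\Tor_{d-i}(V,X)=0$. In particular ${}_AX$ has flat dimension at most $d$.
\end{proposition}
\begin{proof}
A free resolution of $V$ represents $V\Lt L$ by a complex whose terms are coproducts of copies of $X$. Its cocycles and cohomology therefore lie in $\Nn$.

(i) We must show that $N\Lt Q=0$. As ${}_AX$ is a summand of some $C^{(I)}$, the depth assumption and \eqref{dual} give $N\Lt L\in\Dd^{\leq0}$ for every rational right module $N$. If $N\in\Nn$ is simple, Lemma \ref{onto} then gives $N\Lt Q\in\Dd^{\leq-1}$. By composition series and direct limits, this holds for all $N\in\Nn$. It follows that $H^i(N\Lt Q)$ embeds in $H^{i+1}(N\Lt L)$ for every $i$, and so belongs to $\Nn$. Since $Q$ is bounded, truncation also gives
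\begin{equation}\label{drop}
W\in\Dd^{\leq n},\ \ H^i(W)\in\Nn\text{ for all }i\quad\Longrightarrow\quad W\Lt Q\in\Dd^{\leq n-1}.
\end{equation}

In particular $L\Lt Q\in\Dd^{\leq d-1}$. A free resolution of ${}_AQ$ shows that the cohomology of $L\Lt Q$ is left rational. By Lemma \ref{small}(ii), the morphism $\theta\Lt Q:L\Lt Q\to Q$ is zero in the derived category of left modules. In that category, therefore, $Q$ is a direct summand of $Q\Lt Q$.

Now let $N\in\Nn$ and $W=N\Lt Q$. As a complex of vector spaces, $W$ is a direct summand of $W\Lt Q$. If $W$ were nonzero, its highest nonzero cohomology would contradict \eqref{drop}. So $W=0$.

(ii) By (i), $L\Lt\theta:L\Lt L\to L$ is an isomorphism. The morphism $\theta\Lt L$ has the same composite with $\theta$, namely $\theta\Lt\theta$. Since $L\Lt L\simeq X[-d]$ and $\theta_*$ is injective, the two morphisms are equal. So $\theta\Lt L$ is an isomorphism, $Q\Lt L=0$, and $Q\Lt\eta$ is an isomorphism.

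Put $U=V\Lt Q[i]$ and let $g:N\to U$ be a morphism with $N\in\Nn$. Then $(U\Lt\eta)g$ factors through $N\Lt Q=0$. As $U\Lt\eta$ is invertible, $g=0$. The triangle $V\Lt L\to V\to V\Lt Q$ now gives (ii).

(iii) Let $Z\in\Nn$ be the module of $i$-cocycles of the complex representing $V\Lt L$. Its inclusion defines a morphism $Z\to V\Lt L[i]$ that is surjective on $H^0$. By (ii) this morphism is zero. Hence $\Tor_{d-i}(V,X)=H^i(V\Lt L)=0$. The last assertion is the case $i<0$.
\end{proof}

We can now prove the symmetric characterization.

\begin{theorem}\label{main}
Let $C$ be a coalgebra of depth at least $d$, and let $X$ be its two-sided rational dual in degree $d$. The following are equivalent.\\
(i) $C$ is $d$-Gorenstein.\\
(ii) $C^{(\NN)}\simeq(\Rr^d_l)^{(\NN)}$ as left $A$-modules.\\
(iii) $\Rr^d_l$ is a quasi-finite injective cogenerator of the right comodules.\\
(iv) $X\stackrel{\sigma}{\sim}C$ or $X\stackrel{\pi}{\sim}C$ as right comodules.\\
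(v) $X$ is an injective cogenerator of the right comodules.\\
(vi) For every simple rational left module $S$, the space $\Ext^d(S,A)$ is nonzero and finite dimensional, and $\Ext^{d+1}(S,A)=0$.\\
(vii) The mirror image of any one of (ii)--(vi).

When these hold, $\Rr^d_l=X=\Rr^d_r$ and $\Rr^i_l=\Rr^i_r=0$ for $i\neq d$. Moreover $A$ has injective dimension $d$ on each side, and $\Ext^d(-,A)$ is a duality between the finite dimensional left and right comodules.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(vi) is clear.

(vi)$\Rightarrow$(iii) Both $\Ext^{d-1}(-,A)$ and $\Ext^{d+1}(-,A)$ vanish on finite dimensional rational left modules. So $\Hom(-,\Rr^d_l)\simeq\Ext^d(-,A)$ is exact on them. Its values on simple modules are nonzero and finite dimensional.

(ii)$\Leftrightarrow$(iii) We have already seen that (iii) implies (ii). Under (ii), $\Rr^d_l$ is an injective cogenerator, and $\Hom(S,\Rr^d_l)$ has at most countable dimension for simple $S$. By \eqref{dual} it is the dual of a vector space, so its dimension is finite.

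(iii)$\Rightarrow$(iv)$\Rightarrow$(v) follows from Lemma \ref{small}(i) and the remarks on weak isomorphism above.

(v)$\Rightarrow$(i) The left modules $C$ and $X$ are each a summand of a coproduct of copies of the other. By Proposition \ref{key}(iii), ${}_AC$ has flat dimension at most $d$. By \eqref{dual}, $A_A$ has injective dimension at most $d$. Hence $\Hom(-,\Rr^d_r)\simeq\Ext^d(-,A)$ is exact on rational right modules, so $\Rr^d_r$ is an injective left comodule.

Let $N$ be a simple rational right module. If $N\in\Nn$, then $\Tor_d(N,X)\simeq N$ by Proposition \ref{key}(i). If $N\notin\Nn$, no module in $\Nn$ has a nonzero map to $N$. Then $\Tor_j(N,X)$ vanishes for $j\geq d$ by Proposition \ref{key}(iii), and for $j<d$ by the depth assumption. Thus
\begin{equation}\label{outside}
N\Lt L=0\qquad\text{for simple rational }N\notin\Nn.
\end{equation}
In both cases $\Tor_d(N,X)$ is finite dimensional. Each indecomposable injective occurs at least once in ${}_AX$ and finitely often in ${}_AC$, so $\Tor_d(N,C)$ is finite dimensional too. By \eqref{dual}, $\Rr^d_r$ is quasi-finite. The mirror image of Lemma \ref{small}(i) gives $X=\Rr^d_r$. In particular $X$ is an injective left comodule.

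We may therefore apply the mirror image of Proposition \ref{key}(i). Since ${}_AX$ contains all simple rational left modules, it gives $L\Lt M\simeq M$ for \emph{every} rational left module $M$. If there were a simple rational right module $N\notin\Nn$, then \eqref{outside} would give
$$N\Lt N^*\simeq N\Lt L\Lt N^*=0.$$
This is false, because evaluation is a nonzero functional on $N\otimes_AN^*$. So $\Nn$ contains all rational right modules. For simple $N$ we now have $\Tor_d(N,X)\neq0$, and hence $\Hom(N,X)\simeq\Tor_d(N,C)^*\neq0$. This proves the mirror image of (v).

Everything proved so far consequently holds on both sides. This gives the assertions about $\Rr^i_l$, $\Rr^i_r$ and the injective dimension. It also shows that $D=\Ext^d(-,A)\simeq\Hom(-,X)$ takes finite dimensional comodules on either side to finite dimensional comodules on the other.

Let $N$ be a finite dimensional rational right module and put $G=\Tor_d(N,C)$, so that $DN\simeq G^*$. The left module $X$ is a direct sum of modules $Ce$ with $e\in A$ idempotent. For each of them,
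$$\Hom(G^*,Ce)\simeq Ge\simeq\Tor_d(N,Ce).$$
Summing, we find $\dim DDN=\dim\Tor_d(N,X)=\dim N$. The evaluation map $N\to DDN$ is injective because $X_A$ is a cogenerator, so it is bijective. The same holds for left modules. Hence $D$ is a duality, it preserves simple objects, and (i) follows.

Finally, (i) is its own mirror image, which accounts for (vii).
\end{proof}

In degree zero the depth assumption is empty and quasi-finiteness is automatic. We recover the theorem of \cite{I2}.

\begin{corollary}[Iovanov]\label{zero}
A coalgebra $C$ is QcF if and only if it is $0$-Gorenstein, if and only if $\Rat(C^*)\stackrel{\sigma}{\sim}C$ or $\Rat(C^*)\stackrel{\pi}{\sim}C$ on one side. In that case both relations hold on both sides, with countable index sets.
\end{corollary}
\begin{proof}
If $C$ is $0$-Gorenstein, Theorem \ref{main} gives all the weak isomorphisms. In particular $C$ embeds in $A^{(\NN)}$ on both sides, so it is QcF. If $C$ is QcF, it is a projective $A$-module on both sides \cite{GN}. Then $A$ is self-injective, and $\Rat_l(A)$ is an injective cogenerator. The latter also follows from either weak isomorphism of left modules.

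It remains to show that if $\Rat_l(A)$ is an injective cogenerator, then it is quasi-finite. We argue as in \cite{I2}. Since $C$ embeds in a free left module, the injective hull $E(S)$ of each simple right comodule is finite dimensional \cite[Proposition 1.2]{I2}. It is then an injective $A$-module \cite[Corollary 2.4.19]{DNR}. Decompose $C_A$ into indecomposables $E_\lambda$. Then ${}_AA=\prod E_\lambda^*$, and each $E_\lambda^*$ is indecomposable \cite[Lemma 1.4]{I1}. If $\Hom(S,E_\lambda^*)\neq0$, the injective comodule $\Rat_l(E_\lambda^*)$ contains $E(S)$, and so $E_\lambda^*\simeq E(S)$. This occurs for only finitely many $\lambda$. Hence $\Hom(S,A)$ is finite dimensional.
\end{proof}

QcF coalgebras are semiperfect. In positive dimension the following finiteness property takes the place of this fact.

\begin{corollary}\label{fp}
Let $C$ be $d$-Gorenstein. Then Ext groups between comodules are the same whether computed in comodules or in $A$-modules. Every finite dimensional comodule has a resolution by finitely generated projective $A$-modules.
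\end{corollary}
\begin{proof}
We treat right modules. Proposition \ref{key} applies, with $\Nn$ the class of all rational right modules. For a product $V=A^I$, part (iii) gives $V\Lt L\simeq Y[-d]$ with $Y=V\otimes_AX$ rational. Part (ii) then gives $\Ext^j(N,Y)\simeq\Ext^{d+j}(N,A)^I$ for all rational $N$. This vanishes for $j>0$. For $j=0$ it says that $Y$ is the product of $I$ copies of $X$ in the category of comodules. Every injective comodule is a summand of such a product, and is therefore acyclic for $\Hom(N,-)$. This proves the first assertion.

Let $N$ be finite dimensional. The cobar resolution now shows that $\Ext^p(N,-)$ commutes with direct limits of comodules. For arbitrary $V$, Proposition \ref{key} gives a natural spectral sequence
$$\Ext^p(N,\Tor_{d-q}(V,X))\Longrightarrow\Ext^{p+q}(N,V),\qquad 0\leq q\leq d.$$
So all the functors $\Ext^n(N,-)$ commute with direct limits of modules. By Brown's criterion \cite{B}, this is equivalent to the existence of the stated resolution.
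\end{proof}

\subsection{Functorial characterization}

The description of co-Frobenius coalgebras in \cite{I1} also has a version in each degree. The functors below take values in vector spaces.

\begin{theorem}\label{cat}
For a coalgebra $C$ of depth at least $d$, the following are equivalent.\\
(i) $C\simeq\Rr^d_l$ as left $A$-modules.\\
(ii) $C\simeq\Rr^d_r$ as right $A$-modules.\\
(iii) $\Ext^d(-,A)\simeq\Hom_K(-,K)$ on right comodules.\\
(iv) $\Ext^d(-,A)\simeq\Hom_K(-,K)$ on left comodules.
\end{theorem}
\begin{proof}
The functors in (iii) are represented by $\Rr^d_l$ and $C$. So (i)$\Leftrightarrow$(iii) by the Yoneda lemma, and likewise (ii)$\Leftrightarrow$(iv). By Theorem \ref{main}, each of (i) and (ii) makes $C$ $d$-Gorenstein, so we may assume this. Comparing socles, (i) then says that $\dim DS=\dim S$ for all simple right comodules $S$, where $D=\Ext^d(-,A)$. Condition (ii) says the same for simple left comodules. These are equivalent because $DDS\simeq S$.
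\end{proof}

\subsection{Sharpness of the hypotheses}

We show that the depth assumption on the opposite side cannot be weakened, even if one side is as well behaved as possible in all degrees.

\begin{proposition}\label{sharp}
For every $d\geq1$ there is a coalgebra $C$ with the following properties.\\
(i) $\Rr^d_l\simeq C$ as left modules, and $\Rr^i_l=0$ for $i\neq d$. Moreover $\Ext^d(S,A)\simeq S^*$ for every simple rational left module $S$.\\
(ii) $\Rr^i_r\neq0$ if and only if $i=d-1$.
\end{proposition}
\begin{proof}
Let $R=K[x,y]/(y^2)$, with $x$ and $y$ in degree one. The element $x$ is regular, and $R/xR$ is self-injective with socle $Ky$. Hence $\Ext^p_R(K,R)=0$ for $p\neq1$, and $\Ext^1_R(K,R)$ is one dimensional, of internal degree zero.

Let $B$ be the algebra of all lower triangular matrices $(b_{mn})_{m\geq n\geq0}$ with $b_{mn}\in R_{m-n}$, and let $e_n$ be its diagonal idempotents. It is the inverse limit of its finite dimensional upper left corners, so it is the dual of a coalgebra. Its simple rational left modules $S_m$ are one dimensional and correspond to the $e_m$.

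The functor $M\mapsto\prod_{m\geq0}M_m$ from nonnegatively graded $R$-modules to left $B$-modules is exact. It sends $K(-m)$ to $S_m$ and $R(-m)$ to $Be_m$, and $\Hom_B(Be_m,Be_n)=R_{m-n}$. Applying it to the minimal free resolution of $K(-m)$ gives
$$\Ext^p_B(S_m,Be_n)\simeq\Ext^p_R(K,R)_{m-n}.$$
Since ${}_BB=\prod_nBe_n$, we get $\Ext^1_B(S_m,B)\simeq S_m^*$ and $\Ext_B^p(S_m,B)=0$ for $p\neq1$. On the other side, $e_0B$ is a simple rational right ideal.

Now let $A=B[[t_1,\dots,t_{d-1}]]$ with the product topology, and let $C$ be its continuous dual. The $t_j$ form a central regular sequence annihilating all simple rational modules. By Rees's lemma,
$$\Ext^p_A(S,A)\simeq\Ext_B^{p-d+1}(S,B)$$
for simple rational $S$ on either side. Since $\Rr^p_l$ is the direct limit of $\Ext^p(A/J,A)$ over the open ideals $J$, it vanishes for $p\neq d$. As in the proof of (vi)$\Rightarrow$(iii) above, which uses only Lemma \ref{theta}(i), the comodule $\Rr^d_l$ is injective. Its socle contains each $S_m$ once, so it is isomorphic to $C$. This proves (i).

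The same formula gives $\Rr^p_r=0$ for $p<d-1$ and $\Rr^{d-1}_r\neq0$. Put $\mathfrak t=(t_1,\dots,t_{d-1})$. Every $e_nA/e_nA\mathfrak t^k$ is finite dimensional and rational. Hence $\Rat_r(V)=\bigoplus_nH^0_{\mathfrak t}(V)e_n$ for all right modules $V$, where $H_{\mathfrak t}^p$ denotes local cohomology. As $A$ is flat over $K[[t_1,\dots,t_{d-1}]]$, injective $A$-modules are injective over that ring. So $\Rr^p_r=\bigoplus_nH^p_{\mathfrak t}(A)e_n$, which vanishes for $p\geq d$.
\end{proof}

\begin{remark}
For $d\geq1$ one cannot allow arbitrary index sets in Theorem \ref{main}(ii). This is why $X$ appears in (iv). Take $F=K\langle\langle x,y\rangle\rangle$ and $A=F[[t_1,\dots,t_{d-1}]]$. The resolution $0\to F^2\to F\to K\to0$ and Rees's lemma show that, on both sides, $\Ext^i(K,A)$ is zero for $i\neq d$ and infinite dimensional for $i=d$. So $C$ has depth at least $d$ and $\Rr^d_l\simeq C^{(I)}$ for an uncountable set $I$, but $C$ is not $d$-Gorenstein.
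\end{remark}

\begin{remark}
The coalgebras of Proposition \ref{sharp} have infinitely many simple comodules. We do not know whether property (i) of that proposition forces $C$ to be $d$-Gorenstein when there are only finitely many.
\end{remark}

\section{Applications to Higher Integrals on Hopf Algebras}

Let $C=H$ be a Hopf algebra. From now on $S$ denotes its antipode, which is not assumed to be bijective. The algebra $A=H^*$ acts on $K$ through evaluation at $1$. Put
$$\textstyle\int^i_l=\Ext^i({}_AK,A),\qquad\int^i_r=\Ext^i(K_A,A).$$
These are a right and a left $A$-module respectively. For $i=0$ they are the usual spaces of integrals. By \eqref{dual}, $\int^i_l$ is the dual of the right comodule $\Lambda_i=\Tor_i(H,K)$.

For a right comodule $M$, let $M'$ be the same space with coaction $m\mapsto m_0\otimes S^2(m_1)$. The next proposition replaces the fundamental theorem of Hopf modules. For co-Frobenius $H$ and $i=0$ it is the formula for the Nakayama functor given in \cite{SS}.

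\begin{proposition}\label{hopf}
There are isomorphisms of right comodules
$$\Tor_i(H,M)\simeq\Lambda_i\otimes M',$$
natural in the right comodule $M$. For each $i$, we have $\int^i_l=0$ if and only if $\int^i_r=0$.
\end{proposition}
\begin{proof}
Write $(h\rightharpoonup a)(g)=a(gh)$. For a left module $V$, make $V\otimes M$ a left module by
$$a(v\otimes m)=(m_1\rightharpoonup a)v\otimes m_0.$$
The map $a\otimes m\mapsto(m_1\rightharpoonup a)\otimes m_0$ has inverse $a\otimes m\mapsto(S(m_1)\rightharpoonup a)\otimes m_0$, so $A\otimes M$ is free. Thus a free resolution $P$ of $K$ gives a free resolution $P\otimes M$ of $M$.

By the same inversion formula, $H\otimes_A(V\otimes M)$ is the quotient of $H\otimes V\otimes M$ by the span of the elements
$$a(h_1S(m_1))\,h_2\otimes v\otimes m_0-h\otimes av\otimes m.$$
The linear map $\chi(h\otimes v\otimes m)=hS(m_1)\otimes v\otimes m_0$ is bijective; its inverse has the same formula with $S^2$ in place of $S$. It takes the displayed element to
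$$(hS(m_1))a\otimes v\otimes m_0-hS(m_1)\otimes av\otimes m_0.$$
These elements span the relations defining $(H\otimes_AV)\otimes M$. So $\chi$ induces a natural isomorphism
$$H\otimes_A(V\otimes M)\simeq(H\otimes_AV)\otimes M'.$$
It is colinear because $S(g_2)S^2(g_1)=\eps(g)1$ for $g\in H$. Taking $V=P$ and passing to homology proves the first assertion.

With $M=H$ we see that $\int^i_l=0$ if and only if $\Tor_i(H,H)=0$. The Hopf algebra $H^{op,cop}$ gives the same criterion for $\int^i_r$.
\end{proof}

Consequently $H$ has depth at least $d$ as soon as $\int^i_l=0$ for $i<d$. The phenomenon of Proposition \ref{sharp} cannot occur, and all hypotheses can be placed on one side.

\begin{theorem}\label{int}
Let $H$ be a Hopf algebra with $\int^i_l=0$ for $i<d$. The following are equivalent.\\
(i) $H$ is a $d$-Gorenstein coalgebra.\\
(ii) $\dim\int^d_l=1$.\\
(iii) $H\simeq\Rr^d_l$ as left $H^*$-modules.\\
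(iv) $\int^d_l$ has a nonzero finite dimensional $H^*$-submodule.\\
(v) The two-sided rational dual $X$ in degree $d$ is nonzero.\\
(vi) The mirror image of any one of (ii)--(iv).

When these hold, $\int^i_l=\int^i_r=0$ for all $i\neq d$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) By Proposition \ref{hopf}, the duality $D=\Ext^d(-,A)$ multiplies dimensions by $\dim\int^d_l$ in one direction and by $\dim\int^d_r$ in the other. Since $DDK\simeq K$, both numbers are $1$.

(ii)$\Rightarrow$(iii) We have $\Hom(M,\Rr^d_l)\simeq(\Lambda_d\otimes M')^*\simeq M^*$, naturally in the right comodule $M$. Apply the Yoneda lemma.

(iii)$\Rightarrow$(i) follows from Theorem \ref{main}, and (ii)$\Rightarrow$(iv) is clear.

(iv)$\Rightarrow$(v)$\Rightarrow$(i) For a right comodule $U$, an element of $U^*$ generates a finite dimensional submodule exactly when it vanishes on a subcomodule of finite codimension. These elements form $\Rat_r(U^*)$. So (iv) says that $\Gamma=\Rat_r(\int^d_l)$ is nonzero.

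Let $M$ be a finite dimensional right comodule and $Z\subseteq\Lambda_d\otimes M'$ a subcomodule of finite codimension. Give $(M')^*$ its usual right coaction through $S$. The coevaluation $K\to M'\otimes(M')^*$ is colinear, so it induces a colinear map
$$\Lambda_d\to\big((\Lambda_d\otimes M')/Z\big)\otimes(M')^*.$$
The kernel $Z_0$ is a subcomodule of finite codimension with $Z_0\otimes M'\subseteq Z$. Therefore
$$\Hom(M,X)=\Rat_r\Hom(M,\Rr^d_l)\simeq\Rat_r\big((\Lambda_d\otimes M')^*\big)=\Gamma\otimes M^*$$
as vector spaces, naturally in $M$. Thus $X\neq0$ if and only if $\Gamma\neq0$. In that case $\Hom(-,X)$ is exact and faithful on finite dimensional right comodules. So $X$ is an injective cogenerator, and Theorem \ref{main} gives (i).

Condition (i) is symmetric and includes the final assertion.
\end{proof}

\subsection*{The antipode of a Gorenstein Hopf algebra}

The duality of Theorem \ref{main} also controls the antipode. The argument follows the pattern of those in \cite{LOWY,SS}.

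\begin{theorem}
Let $H$ be a Hopf algebra for which some $\int^i_l$ is nonzero. If the first such module has a nonzero finite dimensional submodule, then the antipode of $H$ is bijective.
\end{theorem}
\begin{proof}
Let $d$ be the degree in question. By Theorems \ref{int} and \ref{main}, the functor $M\mapsto(DM)^*\simeq\Lambda_d\otimes M'$ is a self-equivalence of the category of finite dimensional right comodules. The comodule $\Lambda_d$ is one dimensional, so it is given by a grouplike element, and tensoring with it is an equivalence. Hence $M\mapsto M'$, which is corestriction along $S^2$, is an equivalence. A coalgebra is recovered from the forgetful functor on its finite dimensional comodules as a coend. A coalgebra map whose corestriction functor is an equivalence is therefore an isomorphism. So $S^2$ is bijective, and hence so is $S$.
\end{proof}

\end{document}
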